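\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\ot}{OT}
\DeclareMathOperator{\slope}{slope}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The Erd\H os--Szekeres problem for curves of bounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point sequence in $\R^d$ is \emph{$K$-crossing} if the polygonal path through it crosses every hyperplane at most $K$ times. Let $\ot_{d,K}(n)$ be the number of points in general position needed to force a $K$-crossing subsequence of length $n$. The case $K=d$ is the Ramsey problem for order-type homogeneous sequences, where the answer is a tower of height $d$. We show that this tower comes down as $K$ grows, and that it disappears while $K$ is still a constant.

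\begin{itemize}
\item The tower has height $d$ if and only if $K\le d+2$. For $K=d+3$ we have $\ot_{d,K}(n)=\twr_d((\log n)^{\Theta(1)})$.

\item For every fixed $K\ge 6\cdot 2^d d!$ we have $\ot_{d,K}(n)=\twr_d((\log^{(d-1)}n)^{\Theta(1)})$. This is superpolynomial, but it is $2^{n^{o(1)}}$ in every dimension.

\item The last estimate fails for $K<d!$, so the threshold for it is $d!\cdot 2^{O(d)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

Erd\H os and Szekeres \cite{es} showed that $N$ distinct reals contain a monotone subsequence of length $\sqrt N$, and that $N$ points in general position in the plane contain $\Omega(\log N)$ points in convex position. Both results have the same extension to $\R^d$. A point sequence is in \emph{general position} if any $d+1$ or fewer of its terms are affinely independent. It is \emph{order-type homogeneous} if, moreover, its $(d+1)$-term subsequences all have the same orientation. Write $\ot_d(n)$ for the least $N$ such that $N$ points in general position always have a homogeneous subsequence of length $n$. The order of growth of this function is known.\footnote{Here $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Logarithms have base $2$, and $\log^{(j)}$ is the $j$-fold iterated logarithm, with $\log^{(0)}x=x$. The letters $c$ and $C$ denote positive constants. These, like all implied constants, may depend on $d$ and $K$, and $n$ is always large in terms of $d$ and $K$.}

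\begin{theorem}[\cite{suk,emrs,bmp}]\label{known}
For fixed $d\ge2$, we have $\ot_d(n)=\twr_d(\Theta(n))$.
\end{theorem}

\noindent The upper bound is due to Suk \cite{suk}, who sharpened a bound of Conlon, Fox, Pach, Sudakov and Suk \cite{cfpss}. The lower bound combines a construction of Eli\'a\v{s}, Matou\v{s}ek, Rold\'an-Pensado and Safernov\'a \cite{emrs} with a theorem of B\'ar\'any, Matou\v{s}ek and P\'or \cite{bmp}.

Theorem \ref{known} can be read as a statement about curves. Call a sequence in $\R^d$ \emph{$K$-crossing} if no affine function takes alternately positive and negative values on a subsequence of $K+2$ terms. Equivalently, the polygonal path through the sequence has order at most $K$: it meets every hyperplane that avoids its vertices at most $K$ times. A sequence in general position is homogeneous exactly when it is $d$-crossing (see \cite{bmp}). Thus a curve of the smallest possible order may be able to visit only $O(\log^{(d-1)}N)$ of $N$ given points. At the other extreme, Chazelle and Welzl \cite{cw} proved that a curve of order $O(N^{1-1/d})$ can visit all of them, in a suitable order.

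How many points can be visited by a curve of bounded order? For $K\ge d$, let $\ot_{d,K}(n)$ be the least $N$ such that every sequence of $N$ points in general position in $\R^d$ has a $K$-crossing subsequence of length $n$. So $\ot_{d,d}=\ot_d$. The theorem of \cite{bmp} says that a $(d+1)$-crossing curve can be cut into a bounded number of $d$-crossing pieces, and hence $\ot_{d,d+1}(n)$ is still $\twr_d(\Theta(n))$. In the plane, the question is essentially the Erd\H os--Szekeres problem for the \emph{$k$-convex} sets of Aichholzer et al.\ \cite{kconvex}, which are the vertex sets of simple polygons of order at most $2k$. Balko, Bhore, Mart\'inez-Sandoval and Valtr \cite{bbmv} found $k$-convex subsets of size $\Omega(\log^kN)$. As far as we know, there was no $d\geq 3$ and no fixed $K$ for which the height of the tower was known to drop.

Our main result is that the whole tower collapses.

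\begin{theorem}\label{main}
For fixed $d\ge2$ and $K\ge6\cdot2^dd!$, we have
$$\twr_d\big(c(\log^{(d-1)}n)^2\big)\le\ot_{d,K}(n)\le\twr_d\big((\log^{(d-1)}n)^C\big).$$
\end{theorem}

\noindent For $d=3$ and $d=4$ these growth rates are
$$2^{2^{(\log\log n)^{\Theta(1)}}}\qquad\mbox{and}\qquad 2^{2^{2^{(\log\log\log n)^{\Theta(1)}}}}.$$
They increase with the dimension, but they all stay below $2^{n^{\eps}}$ for every $\eps>0$. In other words, a curve of bounded order can always visit more points than any power of $\log N$. The factorial in Theorem \ref{main} is necessary.

\begin{theorem}\label{factorial}
For fixed $d\ge3$ and $d\le K<d!$, we have $\ot_{d,K}(n)\ge\twr_d\big((\log^{(d-2)}n)^c\big)$.
\end{theorem}

We also find the exact order at which the first exponential is lost.

\begin{theorem}\label{first}
For fixed $d\ge2$, we have
$$\ot_{d,d+2}(n)=\twr_d\big(n^{\Theta(1)}\big)\qquad\mbox{and}\qquad\ot_{d,d+3}(n)=\twr_d\big((\log n)^{\Theta(1)}\big).$$
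\end{theorem}

Between these two thresholds, allowing $k$ extra crossings removes $(\log k)^{1+o(1)}$ exponentials, independently of the dimension.

\begin{theorem}\label{between}
Fix $K\ge d$ and $1\le j\le d-1$.
\begin{enumerate}[label={(\alph*)}]
\item If $K\ge d+6\cdot2^{j+1}(j+1)!$, then $\ot_{d,K}(n)\le\twr_d\big((\log^{(j)}n)^C\big)$.
\item If $K<d+2^{j+2}-j-3$, then $\ot_{d,K}(n)\ge\twr_d\big((\log^{(j)}n)^c\big)$.
\end{enumerate}
\end{theorem}

General position plays no role in the value of $\ot_{d,K}$, because a subsequence that is not $K$-crossing keeps this property under a small perturbation. So we may apply Theorem \ref{main} after the Veronese map.

\begin{corollary}
For all $d$ and $t$ there is a $K$ such that every sequence of $N$ points in $\R^d$ has a subsequence of length $(\log N)^{\omega(1)}$ on which no polynomial of degree at most $t$ changes sign more than $K$ times.
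\end{corollary}

The upper bound in \cite{suk} lowers the dimension by projecting from a point, and each projection costs a logarithm. We project from all the leaves of a binary tree at once. The logarithm is then paid in the depth of the tree, and it is recovered when we count the leaves. Section \ref{upper} contains the upper bounds. The lower bounds, in Section \ref{lower}, come from a new analysis of the geometric stepping-up construction of \cite{cfpss,emrs}.

\section{Proofs of the upper bounds}\label{upper}

Let $f_{d,K}(N)$ be the largest $n$ with $\ot_{d,K}(n)\le N$. When we bound the number of sign changes of an affine function on a finite set, we may assume that the function has no zero in the set.

\subsection{Lowering the dimension}

Let $a_1,\dots,a_\ell,x\in\R^d$ be in general position, where $d\ge2$. We say that $(a_1,\dots,a_\ell)$ \emph{converges} to $x$ if, for every $i$, each hyperplane spanned by $d$ of the points $a_1,\dots,a_i$ has all of $a_{i+1},\dots,a_\ell,x$ on one side. This property passes to subsequences. The next two lemmas adapt the Erd\H os--Rado argument of \cite{suk} to $K$-crossing sequences.

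\begin{lemma}\label{project}
If $(a_1,\dots,a_\ell)$ converges to $x$, then it has a $(K+1)$-crossing subsequence of length $f_{d-1,K}(\lceil\ell/2\rceil)$.
\end{lemma}

\begin{proof}
Take a hyperplane through $x$ that avoids all $a_i$. At least half of the $a_i$ lie on one side of it. Project these from $x$ onto a parallel hyperplane on that side. The images are in general position in $\R^{d-1}$, so $f_{d-1,K}(\lceil\ell/2\rceil)$ of them form a $K$-crossing sequence. Keep only the corresponding $a_i$, and renumber them. Every affine function that vanishes at $x$ now changes sign at most $K$ times on $(a_i)$.

Let $\phi$ be any affine function, with $\phi(x)>0$, say. Let $a_i$ be the last term at which $\phi$ is negative; if there is none, we are done. Let $\sigma_j$ be the sign of $\phi(a_j)$. It suffices to find a linear function that is positive on the vectors $\sigma_j(a_j-x)$, $j\le i$, since then $\phi$ changes sign at most $K$ times up to $a_i$ and at most once afterwards.

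Suppose that there is no such function. By the theorems of Gordan and Carath\'eodory, and by general position, some $d+1$ of these vectors have a linear dependence with positive coefficients. Let $y$ be the zero of $\phi$ on the open segment $xa_i$. For distinct $j_1,\dots,j_d\le i$, the function $z\mapsto\det(a_{j_1}-z,\dots,a_{j_d}-z)$ is affine and is nonzero at $x$. At $a_i$ it is either zero or, by convergence, of the same sign as at $x$. So it has the same sign at $x$ and at $y$. By Cramer's rule, the corresponding $d+1$ vectors $\sigma_j(a_j-y)$ also have a positive dependence. This is impossible, as the linear part of $\phi$ is positive on each of them.
\end{proof}

\begin{lemma}\label{ER}
For $d\ge2$ and $M=\ot_{d-1,K}(n)$, we have $\ot_{d,K+1}(n)\le2^{O(M\log M)}$.
\end{lemma}

\begin{proof}
Start with all points as candidates. In step $i$, remove the first candidate and call it $a_i$. The hyperplanes spanned by $a_1,\dots,a_i$ form at most $(i^d+1)^d$ cells, and we keep the candidates in the most popular cell. If there were $2^{CM\log M}$ points at the start, then a candidate $x$ survives $2M$ steps. Apply Lemma \ref{project} to $(a_1,\dots,a_{2M})$, which converges to $x$.
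\end{proof}

\subsection{Separated trees}

A \emph{tree} is a sequence together with a family of its intervals, called \emph{nodes}. The whole sequence is the root, and each node with more than one term is divided into a left and a right child. The single terms are the \emph{leaves}. The tree is \emph{complete of depth $h$} if every leaf is at distance $h$ from the root, so that there are $2^h$ leaves.

If a leaf $x$ lies in the right child of a node $v$, we say that $x$ \emph{turns right} at $v$, and we call the left child of $v$ the \emph{left sibling} of $x$ at $v$. Left turns and right siblings are defined symmetrically. The left siblings of $x$ partition the terms before $x$. A \emph{transversal} of a family of disjoint nodes is a subsequence with one term from each.

Every nonempty subsequence of a tree $T$ is again a tree, called a \emph{subtree}, whose nodes are its nonempty intersections with the nodes of $T$. We identify a node of the subtree with the smallest node of $T$ that contains it.

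A tree in general position is \emph{separated} if, for every node $v$, each hyperplane spanned by $d$ leaves outside $v$ has all of $v$ on one side. Subtrees of separated trees are separated. In a separated tree, every transversal of the left siblings of a leaf $x$ converges to $x$, and so does every transversal of its right siblings, read backwards.

A hyperplane \emph{splits} a set if the set has points strictly on both sides of it. We use the partition theorem of Matou\v{s}ek.

\begin{theorem}[\cite{partition}]\label{part}
Let $d\ge2$ and $2\le s<M$. Every set of $M$ points in $\R^d$ has a partition into parts of size at least $s$ and less than $2s$, such that every hyperplane splits $O((M/s)^{1-1/d})$ parts.
\end{theorem}

We apply it recursively and choose parts at random. Bukh and Vasileuski \cite{bv} used a similar random choice of cells for the same-type lemma.

\begin{lemma}\label{separated}
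Let $d\ge2$. Every sequence of $N$ points in general position in $\R^d$ has a subsequence that is a complete separated tree of depth $\Omega(\sqrt{\log N})$.
\end{lemma}

\begin{proof}
Let $h$ be large, put $r=2^{d(d+2)h}$, and suppose that $N\ge(6r)^{h+1}=2^{O(h^2)}$. We assign a subsequence to each vertex of an abstract complete binary tree of depth $h$, starting with the whole sequence at the root. Given the subsequence at a vertex, cut it into a first and a second half, one for each child. If a half has $M$ points, apply Theorem \ref{part} to it with $s=\lfloor M/r\rfloor$, and assign a uniformly random part to the child, independently for different vertices. Sizes drop by a factor of at most $6r$ per level, so the process can be completed. Finally, select the first point of the subsequence at each leaf. This gives a complete tree of depth $h$.

Fix a vertex $v$ other than the root, and $d$ leaves that are not below $v$. Condition on all random choices except those at $v$ and its descendants. This determines the hyperplane spanned by the $d$ selected points, and also the partition from which the part at $v$ is drawn. The partition has more than $r/2$ parts, so the hyperplane splits the part at $v$ with probability $O(r^{-1/d})$. There are at most $2^{(d+1)h+1}$ choices for $v$ and the $d$ leaves, and $r^{-1/d}=2^{-(d+2)h}$. Hence the tree is separated with positive probability.
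\end{proof}

Call a tree \emph{left $K$-tame} if, for every leaf, every transversal of its left siblings is $K$-crossing. Define \emph{right $K$-tame} in the same way. Both properties pass to subtrees.

\begin{lemma}\label{assemble}
Let $T$ be a separated tree in $\R^d$.
\begin{enumerate}[label={(\roman*)}]
\item No hyperplane splits $d+1$ pairwise disjoint nodes of $T$.
\item If $T$ is left and right $K$-tame, then $T$ is $d(2K+3)$-crossing.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All transversals of $d+1$ disjoint nodes have the same orientation, as we see by changing one point at a time. The orientation determinant is affine in each point, so it is nonzero whenever one point is taken from the convex hull of each node. Thus no hyperplane meets all of these convex hulls.

(ii) Fix a hyperplane that avoids $T$ and splits it. Choose a leaf in each minimal split node, and call these leaves $x_1,\dots,x_s$ from left to right. By (i), we have $s\le d$. The maximal unsplit nodes partition $T$, and each lies on one side of the hyperplane. Exactly $s$ of them contain some $x_i$. Each of the others is a sibling of some $x_i$, since its parent is split.

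More precisely, those before $x_1$ are left siblings of $x_1$, and those after $x_s$ are right siblings of $x_s$. Consider those between $x_i$ and $x_{i+1}$, and let $v$ be the smallest node containing these two leaves. The ones in the left child of $v$ are right siblings of $x_i$, and the ones in the right child are left siblings of $x_{i+1}$. So $T$ is cut into $2s$ intervals with at most $K$ sign changes each, and $s$ intervals with none. The total number of sign changes is less than $2sK+3s$.
\end{proof}

\subsection{Pruning}

Lemma \ref{project} gives each leaf a list of nodes at which its siblings behave well, but different leaves have unrelated lists. The next lemma finds a subtree on which all lists are respected.

\begin{lemma}\label{prune}
Let $T$ be a complete tree of depth $D\ge8$, let $h\geq 1$, and let $L$ be a set of at least $2^D/D$ leaves. Suppose that each $x\in L$ has a list of at least $50h^2\log D$ nodes at which it turns right. Then $T$ has a complete subtree $T'$ of depth $h$, with leaves in $L$, such that whenever a leaf $x$ of $T'$ turns right at a node of $T'$, this node is on the list of $x$. The same holds with ``left'' in place of ``right''.
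\end{lemma}

\begin{proof}
Put $t=\lfloor48h\log D\rfloor+1$, so that $ht\le50h^2\log D$. We prove the following for $i=0,\dots,h$ by induction. Suppose that $L$ has density at least $D^{-2(h-i)-1}$ in a node $u$, and that each $x\in L$ has a list of at least $it$ nodes contained in $u$ at which it turns right. Then there is a subtree as in the lemma, of depth $i$. The case $i=0$ is trivial, and the case $i=h$ is the lemma.

Let $i\ge1$, and order each list from the top down. For some $e$, the set $L'$ of leaves in $L$ whose $t$-th entry has depth $e$ has density $p\ge D^{-2(h-i)-2}\ge D^{-2h}$ in $u$. Call a node inside $u$ \emph{dense} if $L'$ has density at least $p/4$ in it. Call it \emph{balanced} if each child contains at least a quarter of its leaves from $L'$. Let $x$ be a uniformly random element of $L'$, and consider the path from $u$ to $x$.

The maximal nodes that are not dense are disjoint, so the path contains such a node with probability at most $1/4$. Next, the entropy of $x$ is $\log|u|-\log(1/p)$. It is also the expected sum, along the path, of the entropies of the turns. A turn has entropy at most $1$, and at most $5/6$ if the node is unbalanced. So the expected number of unbalanced nodes on the path is at most $6\log(1/p)\le12h\log D$, and there are $t$ or more of them with probability at most $1/4$.

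Therefore at least half of the leaves $x\in L'$ have a dense and balanced node $v(x)$ among the first $t$ entries of their list. Choose the most frequent depth of $v(x)$, and average over the nodes of that depth. We get a dense and balanced node $v$, of depth at most $e$, in which $L_1=\{x:v(x)=v\}$ has density at least $p/(2D)$. The set $L_1$ lies in the right child of $v$, and has density at least $p/D$ there. The set $L_0$ of all leaves of $L'$ in the left child of $v$ has density at least $p/8\ge p/D$ there.

Delete the first $t$ entries from each list. For $x\in L_0\cup L_1$, the remaining entries have depth greater than $e$, so they lie in the child of $v$ that contains $x$. Since $p/D\ge D^{-2(h-i+1)-1}$, the induction hypothesis gives subtrees of depth $i-1$ in $L_0$ and in $L_1$. Their union is the required subtree, because $v$ is on the list of every leaf in $L_1$.
\end{proof}

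\subsection{The upper bounds in Theorems \ref{main} and \ref{between}}

For $j\ge0$ and $0<a\le1$, put $\Lambda_{j,a}(x)=\twr_{j+1}((\log^{(j)}x)^a)$. Then
$$\Lambda_{j,a}\circ\Lambda_{j,b}=\Lambda_{j,ab}\qquad\mbox{and}\qquad\log\Lambda_{j+1,a}(x)=\Lambda_{j,a}(\log x).$$
The second identity and induction on $j$ show that $\Lambda_{j,a}(x)\le x^a$ for large $x$, that $\Lambda_{j,a}(x)/\log x\to\infty$, and that $\Lambda_{j,a}(x/4)/\Lambda_{j,b}(x)\to\infty$ when $b<a$. In particular, for large $x$,
\begin{equation}\label{absorb}
\Lambda_{j,a}(x/4)\ge50\,\lceil\Lambda_{j,a/3}(x)\rceil^2\log x.
\end{equation}
This is clear for $j=0$, and for $j\ge1$ it follows by taking logarithms.

Define $K_1=1$ and $K_d=d(2K_{d-1}+4d+5)$. Then
$$\frac{K_d}{2^dd!}=\frac12+\sum_{i=2}^d\frac{4i+5}{2^i(i-1)!}<6.$$
So the upper bound in Theorem \ref{main} follows from the next lemma.

\begin{lemma}\label{induction}
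For every $d\ge1$ there is an $a>0$ such that $f_{d,K_d}(N)\ge\Lambda_{d-1,a}(N)$ for large $N$.
\end{lemma}

\begin{proof}
For $d=1$ take a monotone subsequence and $a=1/2$. Let $d\ge2$, let $a$ be the constant for $d-1$, and put $K'=K_{d-1}+1+2d$. We claim that a complete separated tree of large depth $D$ has a complete left $K'$-tame subtree of depth $\lceil\Lambda_{d-2,a/3}(D)\rceil$.

At least half of the leaves have $D/2$ or more left siblings. For each such leaf $x$, choose a transversal of its left siblings. It converges to $x$, so by Lemma \ref{project} it has a $(K_{d-1}+1)$-crossing subsequence $A_x$ of length at least $\Lambda_{d-2,a}(D/4)$. Let the list of $x$ consist of the nodes at which the left sibling of $x$ meets $A_x$. By (\ref{absorb}), Lemma \ref{prune} gives a subtree $T'$ of the stated depth.

A transversal of the left siblings of $x$ in $T'$ is obtained from a subsequence of $A_x$ by moving each term within its own sibling of $x$ in the original tree. By Lemma \ref{assemble}(i), this alters the sign of a given affine function in at most $d$ places, and so it adds at most $2d$ sign changes. The claim follows, and so does its mirror image.

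Now take the tree from Lemma \ref{separated}. Its depth is at least $(\log N)^{1/3}\ge\Lambda_{d-2,1/3}(\log N)$. Apply the claim once on each side. We obtain a complete separated tree that is left and right $K'$-tame and has depth at least $\Lambda_{d-2,a^2/27}(\log N)$. It has at least $\Lambda_{d-1,a^2/27}(N)$ leaves. By Lemma \ref{assemble}(ii) it is $K_d$-crossing, since $d(2K'+3)=K_d$.
\end{proof}

For Theorem \ref{between}(a), start from Lemma \ref{induction} in dimension $j+1$ and apply Lemma \ref{ER} $d-j-1$ times. Each application adds one to the dimension, to $K$, and to the height of the tower.

\subsection{The upper bounds in Theorem \ref{first}}

The upper bound for $K=d+2$ follows from Theorem \ref{known}. The one for $K=d+3$ follows from $d-2$ applications of Lemma \ref{ER}, once we lower the constant $K_2$ to $5$.

\begin{lemma}
We have $\ot_{2,5}(n)\le2^{(\log n)^C}$.
\end{lemma}

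\begin{proof}
Given $N$ points, choose generic coordinates and pass to $\sqrt N$ of them whose first coordinates are monotone, say increasing. Take a separated tree from Lemma \ref{separated}. Suppose that $w$ is an internal node strictly below $v$. Choose leaves $a,b$ in the two children of $w$, and a leaf $z$ in the child of $v$ that does not contain $w$. Write $w\prec v$ if $\slope(ab)<\slope(bz)$, or equivalently if $\slope(ab)<\slope(az)$, and write $w\succ v$ otherwise. This depends only on the orientation of $a,b,z$, so it does not depend on the leaves chosen.

For a leaf $x$ with $\ell$ left siblings, join $x$ to one point in each of them. Some $\sqrt\ell$ of the slopes form a monotone sequence, and we put the corresponding nodes on the list of $x$. At least a quarter of all leaves have $\ell$ at least half the depth and share the direction of monotonicity. Lemma \ref{prune} gives a subtree in which the same relation holds for all pairs $(w,v)$ with $w$ inside the right child of $v$: to see this, consider a leaf that turns right at both $v$ and $w$. Repeat the argument for left children. We obtain a complete separated tree $T$ of depth $(\log N)^{\Omega(1)}$, with one relation for left children and one for right children.

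If the two relations differ, then all triples of $T$ are cups or all are caps, and $T$ is $2$-crossing. Otherwise we may assume, after reflecting in the horizontal axis, that $w\prec v$ always holds. Fix a line that avoids $T$. It has some finite slope $s$, unless it is vertical and crosses the path at most once. Each edge of the path belongs to one internal node, namely the node whose children it joins. Call this node \emph{rising} if the edge crosses the line from below to above, and \emph{falling} if it crosses in the other direction.

No rising node $w$ lies below a falling node $v$. Indeed, let $ab$ be the edge of $w$, so that $\slope(ab)>s$, and let $z$ be the end of the edge of $v$ in the child that does not contain $w$. If $z$ comes after $b$, then $\slope(bz)<s$. If $z$ comes before $a$, then $\slope(az)<s$. Either way $w\succ v$, a contradiction.

Rising and falling edges alternate along the path. So if one falling node contained another, it would also contain a rising node. Hence the falling nodes are pairwise disjoint, and by Lemma \ref{assemble}(i) there are at most two of them. The path therefore crosses the line at most five times.
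\end{proof}

\section{Proofs of the lower bounds}\label{lower}

\subsection{Stepping up}

We use the construction of \cite{emrs}, which simplifies one from \cite{cfpss}. Start with a sequence $X_1$ of real numbers. Given $X_{d-1}=(q_1,\dots,q_D)$ in $\R^{d-1}$, let $X_d$ consist of the points
$$x_\alpha=\sum_{t=1}^D\alpha_t\,\eps^t\,(1,q_t)\in\R^d,\qquad\alpha\in\{0,1\}^D,$$
in the lexicographic order of $\alpha$. Thus $|X_d|=\twr_d(|X_1|)$. The number $\eps>0$ is chosen small after $X_{d-1}$ is fixed. The arguments below impose only finitely many conditions on it, a bounded number for each set of strings and each of its elements. As noted in the introduction, we need not put $X_d$ in general position.

Let $\delta(x_\alpha,x_\beta)$ be the first index at which $\alpha$ and $\beta$ differ. The sequence $X_d$ is a complete tree, and so each of its subsequences $S$ is a subtree. If the two children of a node first differ at index $t$, we say that the node, and either child viewed as a sibling, has \emph{label} $q_t$. The labels along a downward path form a subsequence of $X_{d-1}$.

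\begin{lemma}\label{lift}
Let $x^1,\dots,x^r$ be distinct terms of $X_d$, and put $t_i=\delta(x^i,x^{i+1})$. Suppose that $q_{t_1},\dots,q_{t_{r-1}}$ are affinely independent zeros of an affine function $\psi$ on $\R^{d-1}$. If $\eps$ is small, then $x^1,\dots,x^r$ are affinely independent zeros of an affine function $\phi$ on $\R^d$ such that, for every $i$ and every term $y\ne x^i$,
$$\phi(y)=\pm\,\eps^t\big(\psi(q_t)+O(\eps)\big),\qquad t=\delta(x^i,y).$$
The sign is $+$ if $y$ comes after $x^i$, and $-$ otherwise.
\end{lemma}

\begin{proof}
Write $\psi(q)=\lambda(1,q)$ with $\lambda$ linear. We have $y-x^i=\pm\eps^t((1,q_t)+O(\eps))$, with signs as stated. The vectors $(1,q_{t_i})$ are linearly independent and lie in the kernel of $\lambda$. Hence the vectors $x^{i+1}-x^i$ are linearly independent and lie in the kernel of some linear function $\lambda'=\lambda+O(\eps)$. Take $\phi(y)=\lambda'(y-x^1)$.
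\end{proof}

In particular, if $\psi(q)\ne0$, then $\phi$ has the sign of $\psi(q)$ throughout a right sibling of $x^i$ with label $q$, and the opposite sign throughout a left sibling with label $q$. For $r=1$ there is no condition on $\psi$.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $X_1$ consist of the numbers $bs+a$, where $(a,b)$ runs through $\{1,\dots,s\}^2$ in lexicographic order. Let $F_d$ be the largest length of a $K$-crossing subsequence of $X_d$. Each step of a subsequence of $X_1$ either increases $a$, or crosses one of the $s-1$ thresholds between consecutive values of $b$. Hence $F_1\le(K+1)s$.

Let $S\subset X_d$ be $K$-crossing and let $x\in S$. By Lemma \ref{lift} with $r=1$, the labels of the left siblings of $x$ in $S$ form a $K$-crossing sequence, and so do those of its right siblings. So $S$ has depth at most $2F_{d-1}$, and $4F_d\le2^{4F_{d-1}}$. This gives $F_d<\twr_d(4(K+1)s)$, while $|X_d|=\twr_d(s^2)$. Take $s=\lfloor(\log^{(d-1)}n)/(4K+4)\rfloor$.
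\end{proof}

\subsection{The lower bounds in Theorems \ref{first} and \ref{between}}

From now on $X_1=(1,\dots,m)$, so that $|X_d|=\twr_d(m)$. To prove $\ot_{d,K}(n)\ge\twr_d((\log^{(j)}n)^c)$, it suffices to show that the $K$-crossing subsequences of $X_d$ have length at most $\twr_{j+1}(m^C)$ for large $m$.

An affine function has \emph{$k$ double changes} on a sequence $S$ if $S$ contains $k+1$ disjoint pairs of consecutive terms such that the function has a constant nonzero sign on each pair, and these signs alternate from pair to pair. If it has $k$ double changes on one interval of $S$ and $k'$ on a disjoint interval, then it has $k+k'$ on $S$. Let $B_d(k)$ be the largest length of a subsequence of $X_d$ on which no affine function has $k$ double changes. If $K<k$, then $B_d(k)$ bounds the length of the $K$-crossing subsequences.

We need a simple fact: a tree of depth at most $\ell$ with no complete subtree of depth $t+1$ has at most $(\ell+1)^t$ leaves. This follows by induction on $\ell$, since one child of the root has no complete subtree of depth $t$.

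\begin{lemma}\label{recurrence}
Let $d\ge2$ and $k\ge1$, and suppose that no affine function has $k$ double changes on $S\subset X_d$. Then $S$ has depth at most $2B_{d-1}(k-1)+2$, and it has no complete subtree of depth $B_{d-1}(\lfloor k/2\rfloor)+2$. Consequently,
\begin{equation}\label{rec}
B_d(k)\le\big(2B_{d-1}(k-1)+3\big)^{B_{d-1}(\lfloor k/2\rfloor)+1}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a leaf $x$ has more than $B_{d-1}(k-1)+1$ left siblings in $S$. Some $\psi$ has $k-1$ double changes on the labels of all of them but the last. Consecutive siblings are adjacent intervals of $S$, so the function $\phi$ from Lemma \ref{lift} has $k-1$ double changes on the union of these siblings. Let $q_t$ be the label of the last left sibling. Adding $\pm\eps^{t-1/2}$ to $\phi$ preserves the signs already used, and gives $x$ and its predecessor a common sign of our choice. This produces $k$ double changes, a contradiction. Right siblings are symmetric, and the bound on the depth follows.

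Now suppose that $S$ has a complete subtree of depth $t=B_{d-1}(k')+2$, where $k'=\lfloor k/2\rfloor$. Let $x$ be a leaf that turns alternately left and right in it. At each of the first $t-1$ nodes of its path in the subtree, the sibling of $x$ in $S$ has at least two terms. Some $\psi$ has $k'$ double changes on the labels of these nodes, with signs $\sigma_0,\dots,\sigma_{k'}$. Each pair of consecutive labels supplies one left and one right sibling. So from left to right, $\phi$ takes the signs
$$-\sigma_0,\dots,-\sigma_{k'},\ \sigma_{k'},\dots,\sigma_0$$
on intervals with at least two terms. These are $2k'+1\ge k$ double changes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{between}(b)]
Put $\kappa(d,j)=d+2^{j+2}-j-3$, so that $\kappa(d,-1)=d$. Since $B_1(1)\le3$, inequality (\ref{rec}) gives $B_d(d)=O(1)$ for every $d$.

We show by induction on $d$ that $B_d(\kappa(d,j))\le\twr_{j+1}(m^{O(1)})$ for all $j\ge0$. If $d\le j+1$, this holds because $|X_d|=\twr_d(m)$. If $d\ge j+2$, then $\kappa(d,j)-1=\kappa(d-1,j)$ and $\kappa(d,j)\le2\kappa(d-1,j-1)$. So the base in (\ref{rec}) is at most $\twr_{j+1}(m^{O(1)})$. The exponent is $O(1)$ if $j=0$, and at most $\twr_j(m^{O(1)})$ otherwise. This completes the induction.
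\end{proof}

The case $j=1$ is the lower bound for $K=d+3$ in Theorem \ref{first}. For $K=d+2$ we need more in dimensions two and three. We use the following finite form of Milliken's theorem \cite{milliken} (see also \cite{trees}). For every $t$ there is a $t'$ such that, if the chains of three internal nodes in a complete tree of depth $t'$ are $2$-colored, then in some complete subtree of depth $t$ the color of a chain depends only on the directions in which it leaves its first two nodes.

\begin{lemma}\label{small}
\begin{enumerate}[label={(\roman*)}]
\item If $S\subset X_2$ has a complete subtree of depth $6$, then some affine function takes the signs $-,+,0,-,+,0,-,+$ along $S$, in this order, with each nonzero sign taken on two consecutive terms. In particular it has $5$ double changes.
\item If $S\subset X_3$ has a complete subtree of a sufficiently large constant depth, then some affine function has $7$ double changes on $S$.
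\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, we use no internal node from the last level of the complete subtree, so all siblings that we mention have at least two terms.

(i) Follow a path $v_1,v_2,v_3$ from the root of the subtree, turning right at $v_1$ and left at $v_2$. In each child of $v_3$, choose a leaf that makes one turn of each kind at the next two levels. Let $\psi$ be a decreasing affine function that vanishes at the label of $v_3$. It is positive at the labels above $v_3$ and negative at those below. Apply Lemma \ref{lift} to the two leaves.

(ii) The labels of a chain $u,v,w$ are three terms of $X_2$, in order. We use the same letters for nodes and labels. We have $\delta(u,v)\neq\delta(v,w)$, and $\delta(u,w)$ is the smaller of the two. Also $\slope(uv)$ is close to $\delta(u,v)$. So the labels form a cup if $\delta(u,v)<\delta(v,w)$, and a cap otherwise. Pass to a complete subtree of depth $9$ in which the shape of a chain depends only on its two turns.

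Consider a chain $v_1,v_2,v_3,v_4$ with arbitrary turns. If $v_1v_2v_3$ is a cup, then so is $v_1v_2v_4$. Hence $\delta(v_1,v_3)=\delta(v_1,v_2)<\delta(v_2,v_4)\le\delta(v_3,v_4)$, and $v_1v_3v_4$ is a cup. So the shape does not depend on the second turn. If $v_1v_3v_4$ is a cap, then $\delta(v_2,v_3)\ge\delta(v_1,v_3)>\delta(v_3,v_4)$, and $v_2v_3v_4$ is a cap. So the shape does not depend on the first turn either.

Now follow a path $v_1,\dots,v_6$ from the root, turning right at $v_1$ and $v_4$, and left at $v_2$ and $v_5$. In each child of $v_6$, choose a leaf that makes one turn of each kind at the next two levels. All chains have the same shape. So there is an affine function $\psi$ that vanishes at $v_3$ and $v_6$, is negative at $v_4$ and $v_5$, and is positive at $v_1$, at $v_2$ and at all nodes of the subtree below $v_6$. Apply Lemma \ref{lift} to the two leaves. The siblings at $v_1$ and $v_4$, the four siblings below $v_6$, and the siblings at $v_5$ and $v_2$ receive the signs $-,+,-,+,-,+,-,+$ from left to right.
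\end{proof}

\begin{proof}[Proof of the lower bound for $K=d+2$ in Theorem \ref{first}]
We show that $B_d(d+3)\le m^{O(1)}$. This is trivial for $d=1$. Let $d\ge2$, and suppose that no affine function has $d+3$ double changes on $S\subset X_d$. By Lemma \ref{recurrence} and induction, $S$ has depth $m^{O(1)}$. Its complete subtrees have bounded depth. For $d=2,3$ this is Lemma \ref{small}. For $d\ge4$ it follows from Lemma \ref{recurrence}, since $\lfloor(d+3)/2\rfloor\le d-1$ and $B_{d-1}(d-1)=O(1)$. Hence $|S|\le m^{O(1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{factorial}}

To get factorially many crossings, we pass a hyperplane through $d$ leaves whose paths carry the same labels. Call a complete subtree of $\{0,1\}^D$ \emph{uniform} if all its nodes on a given level branch at the same index. The following is the order-shattering form of the Sauer--Shelah lemma \cite{ars}.

\begin{lemma}\label{uniform}
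If $S\subset\{0,1\}^D$ and $|S|>(D+1)^t$, then $S$ has a uniform subtree of depth $t+1$.
\end{lemma}

\begin{proof}
It suffices to show that at least $|S|$ subsets of $\{1,\dots,D\}$ occur as the index set of a uniform subtree. Divide $S$ according to the first digit, and use induction on $D$. If a set $I$ occurs in both parts, then both $I$ and $I\cup\{1\}$ occur in $S$.
\end{proof}

Let $d\ge2$. Call $S\subset X_d$ \emph{rich} if some affine function vanishes at $d$ affinely independent terms $z_1,\dots,z_d$ of $S$, listed in order, and for each $i$ has $(d-i+1)(d-1)!$ double changes on the part of $S$ after $z_i$. Taking $i=1$, we see that a rich sequence is not $K$-crossing for any $K<d!$. So Theorem \ref{factorial} follows from the next lemma.

\begin{lemma}
For $d\ge2$ there is an $n_d\le\twr_{d-1}(m^{O(1)})$ such that every subsequence of $X_d$ with at least $n_d$ terms is rich.
\end{lemma}

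\begin{proof}
By Lemma \ref{small}(i), we can take $n_2=(m+1)^5+1$. For $d\ge3$ put
$$n_d=(|X_{d-1}|+1)^{n_{d-1}}+1\le\twr_{d-1}(m^{O(1)}),$$
and let $|S|\ge n_d$. By Lemma \ref{uniform}, $S$ has a uniform subtree of depth $n_{d-1}+1$. The labels of its first $n_{d-1}$ levels form a rich subsequence of $X_{d-1}$. Let $\psi$ and $z_1,\dots,z_{d-1}$ witness this.

Let $x^1$ be the leftmost leaf of the subtree. For $l=2,\dots,d$, we choose a leaf $x^l$ that follows $x^1$ down to the level with label $z_{d+1-l}$ and turns right there. The function $\psi$ has $(l-1)(d-2)!$ double changes on the labels after $z_{d+1-l}$. In each pair of labels involved in them, let $x^l$ turn left once and right once.

The leaves $x^1,\dots,x^d$ appear in this order, and $x^{l-1}$ and $x^l$ separate at a node with label $z_{d+1-l}$. So Lemma \ref{lift} applies, and they are affinely independent zeros of a function $\phi$. Consider the siblings of $x^l$ in $S$ below the node where it leaves $x^1$. Those at the first $n_{d-1}$ levels of the subtree have at least two terms. Hence $\phi$ has $(l-1)(d-2)!$ double changes on the union of the left ones, and as many on the union of the right ones. These intervals are disjoint for different $l$. So the number of double changes after $x^i$ is at least
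$$(d-2)!\Big((i-1)+2\sum_{l=i+1}^d(l-1)\Big)=(d-2)!\big(d(d-1)-(i-1)^2\big)\ge(d-i+1)(d-1)!,$$
and $S$ is rich.
\end{proof}

\section{Concluding remarks}

For $d\ge3$, Theorem \ref{main} remains true if the curve may visit the chosen points in any order. Only the lower bound needs a comment. In a transversal of $\ell$ left (or right) siblings of a leaf, some $\sqrt\ell$ points are visited in increasing or in decreasing order of depth. So in the last stepping-up, the bound $2F_{d-1}$ on the depth becomes $2F_{d-1}^2$, which affects only the constant $c$.

The table below shows what we now know for $d\ge3$.

\begin{center}
\renewcommand*\arraystretch{1.5}
\begin{tabular}{|c|c|c|}
\hline
order $K$ & $\ot_{d,K}(n)$ & references\\\hline
$d$ or $d+1$ & $\twr_d(\Theta(n))$ & \cite{suk,emrs,bmp}\\
$d+2$ & $\twr_d(n^{\Theta(1)})$ & Theorem \ref{first}\\
$d+3$ & $\twr_d((\log n)^{\Theta(1)})$ & Theorem \ref{first}\\
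$K<d!$ & at least $\twr_d((\log^{(d-2)}n)^{c})$ & Theorem \ref{factorial}\\
$K\ge6\cdot2^dd!$ & $\twr_d((\log^{(d-1)}n)^{\Theta(1)})$ & Theorem \ref{main}\\
\hline
\end{tabular}
\end{center}

We have not determined the exponents at the top of these towers. There is also a gap in Theorem \ref{between}: the number of extra crossings needed to remove $j$ exponentials lies between $2^{\Omega(j)}$ and $2^{O(j\log j)}$. By Theorem \ref{factorial}, the larger estimate is correct when $j=d-1$. It would be interesting to know whether it is correct for all $j$.

\end{document}
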